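\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{examples}[theorem]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\sn}[1]{[\![#1]\!]}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Elliptic Estimates Force Uniform Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that uniform regularity is necessary for the Sobolev space theory of parabolic boundary value problems on a complete Riemannian manifold whose small balls have at most Euclidean volume. This follows from a sharper result. On a non-collapsed manifold with boundary, the classical Schauder estimate for the Laplacian is equivalent to the existence of charts of uniform size in which the metric is bounded in $C^{1+\alpha}$. A third order $L_p$ estimate plays the same role for $W^2_p$ bounds. Nothing is assumed about curvature, injectivity radius, or the shape of the boundary. We deduce a finiteness theorem and an analytic characterization of Euclidean spaces and half-spaces.
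\end{abstract}

\section{Introduction}

The optimal solution theory for parabolic equations on non-compact manifolds rests on a hypothesis about the geometry near infinity. In the work of H.~Amann \cite{Am13,Am15,Am16} this hypothesis is uniform regularity. It yields the embedding theorems and the maximal regularity estimates known from the Euclidean case, and it is verified in \cite{Am15} for large classes of manifolds. Here we prove the converse: under a volume bound, which cannot be omitted, these analytic properties hold on no other manifolds.

Let $(M,g)$ be a smooth Riemannian manifold of dimension $m\ge2$ with possibly empty boundary. It need not be connected, and we call it complete if its components are complete metric spaces. We write $\HH^m:=\{y\in\R^m\,;\,y^1\ge0\}$. Following \cite{Am15}, $(M,g)$ is \emph{uniformly regular} if it has an atlas of finite multiplicity with these properties:
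\begin{itemize}
\item The charts map onto $(-1,1)^m$ or $(-1,1)^m\cap\HH^m$, and the preimages of a fixed smaller concentric cube cover $M$.
\item The local metrics are uniformly equivalent to the Euclidean metric $g_m$.
\item The derivatives of each order of the local metrics and of the coordinate changes are uniformly bounded.
\end{itemize}
If $\partial M=\emptyset$, this is the same as bounded geometry \cite{DSS}.

We denote by $V(x,r)$ the volume of the open ball $B(x,r)$, by $\cD$ the space of smooth functions with compact support, and by $\|\cdot\|_{k,p}$ the Sobolev norm defined by covariant derivatives. The letter $c$ stands for constants which do not depend on the points, radii, and functions under consideration. The boundary operator $\cB$ is either the Dirichlet operator or the Neumann operator $\partial_\nu$, on all of $\partial M$. We consider the elliptic estimates
\begin{equation}\label{E}
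\|u\|_{k+2,p}\le c(k)\bigl(\|\Delta u\|_{k,p}+\|u\|_p\bigr),\qquad u\in\cD,\quad \cB u=0 .
\end{equation}
Their parabolic counterparts, with $J:=[0,1]$, are the maximal regularity estimates
\begin{equation}\label{P}
\|\partial_tu\|_{L_p(J,W^k_p)}+\|u\|_{L_p(J,W^{k+2}_p)}
\le c(k)\sum_{j=0}^k\|\partial_t^j(\partial_t-\Delta)u\|_{L_p(J,W^{k-j}_p)}
\end{equation}
for smooth, compactly supported $u$ on $M\times J$ which vanish near $t=0$ and satisfy $\cB u=0$.

\begin{theorem}\label{T1}
Let $(M,g)$ be complete and $1<p<\infty$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $(M,g)$ is uniformly regular.
\item[\rm(ii)] $V(x,r)\le cr^m$ for $x\in M$ and $r\le1$, the Sobolev inequality $\|u\|_{m/(m-1)}\le c\|u\|_{1,1}$ holds on $\cD$, and \eqref{E} holds for all $k\ge0$ and both choices of $\cB$.
\item[\rm(iii)] The conditions in {\rm(ii)} hold with \eqref{P} in place of \eqref{E}.
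\end{enumerate}
If $p>m$, the Sobolev inequality can be replaced by $V(x,r)\ge r^m/c$ for $r\le1$.
\end{theorem}
\begin{proof} Section~\ref{S7}. \end{proof}

The main point is that a single estimate already controls the geometry. To formulate this, we put for a tensor field $T$
\[
[T]_\alpha:=\sup_{x\ne y}\ \inf_\gamma\ |T(y)-\Pi_\gamma T(x)|\big/d(x,y)^\alpha .
\]
Here $x$ and $y$ lie in the same component, $\gamma$ runs through the shortest paths from $x$ to $y$, and $\Pi_\gamma$ is parallel transport. The infimum makes our hypothesis weaker; on the manifolds occurring in the conclusion, the usual H\"older norms are all equivalent. We treat two cases side by side, each with its own seminorm, exponent $q$, and \emph{volume condition}:
\begin{equation}\label{V}
\begin{array}{llll}
\text{H\"older case, }0<\alpha<1:&\sn T:=[T]_\alpha,&q:=\infty,&\vartheta r^m\le V(x,r);\\[2pt]
\text{Sobolev case, }m<p<\infty:&\sn T:=\|\nabla T\|_p,&q:=p,&\vartheta r^m\le V(x,r)\le r^m/\vartheta .
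\end{array}
\end{equation}
A \emph{test function} is a compactly supported function of class $C^{2+\alpha}$, resp.\ $W^3_p$, which satisfies the Dirichlet or the Neumann condition. The estimate in question is
\begin{equation}\label{A}
\sn{\nabla^2u}\le S\bigl(\sn{\Delta u}+\|\Delta u\|_q+\|u\|_q\bigr)\quad\text{for all test functions }u .
\end{equation}
Let $\varrho(x)$ be the largest radius of a chart at $x$ in which the metric obeys scale invariant bounds in $C^{1+\alpha}$, resp.\ $W^2_p$. The precise definition is given in Section~\ref{S2}.

\begin{theorem}\label{T2}
Let $(M,g)$ be complete. Then $\inf\varrho>0$ iff there are $\vartheta,S>0$ such that the volume condition holds for $x\in M$ and $r\le1$, and \eqref{A} is satisfied. In this event $\inf\varrho$ has a positive lower bound depending only on $m$, $\vartheta$, $S$, and $\alpha$, resp.\ $p$.
\end{theorem}
\begin{proof} Section~\ref{S7}. \end{proof}

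Thus $\vartheta$ and $S$ bound the second fundamental form of $\partial M$. In the Sobolev case they also bound the $L_p$ norm of the curvature tensor on unit balls. Furthermore, we obtain a theorem of the type of J.~Cheeger's \cite{Ch} in which a constant from a linear inequality takes the place of curvature.

\begin{corollary}\label{C}
The compact connected $m$-manifolds of volume at most $V_0$ which satisfy \eqref{A} and the volume condition for $r\le1$, with fixed constants, form a precompact set in the $C^1$ topology. They fall into finitely many diffeomorphism classes.
\end{corollary}

Behind these results lies a rigidity theorem.

\begin{theorem}\label{T3}
Let $(M,g)$ be complete and connected. Suppose the volume condition holds for all $x\in M$ and $r>0$, and $\sn{\nabla^2u}\le S\sn{\Delta u}$ for all test functions. Then $(M,g)$ is isometric to $\R^m$ or $\HH^m$.
\end{theorem}

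The following examples show that neither the order of the estimate nor the volume conditions can be dispensed with.

\begin{examples}\label{X}
Let $M$ be the disjoint union of the manifolds $(N,h/j^2)$, $j\ge1$, where $(N,h)$ is one of the following. In each instance $M$ is complete and $\inf\varrho=0$.

(a) $N=\R^2$ and $h=(1+|y|^2)^{-1/2}g_2$. Then both volume bounds and the Sobolev inequality hold, and so does \eqref{E} with $k=0$ for every $p\in(1,\infty)$.

(b) $N$ is the round sphere. Then the upper volume bound, \eqref{A}, and all the estimates \eqref{E} hold.

(c) $N$ is hyperbolic space. Then the lower volume bound, the Sobolev inequality, and all the estimates \eqref{E} hold.
\end{examples}

Corollary~\ref{C}, Theorem~\ref{T3}, and these claims are also proved in Section~\ref{S7}. If $\partial M\ne\emptyset$, our argument uses both boundary conditions. We do not know whether the Neumann condition alone suffices.

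The literature proceeds, almost without exception, from geometry to estimates. Besides Amann's papers we mention J.~Cheeger, M.~Gromov, and M.~Taylor \cite{CGT}, and, for boundary value problems, B.~Ammann, N.~Gro{\ss}e, and V.~Nistor \cite{AGN}. B.~G\"uneysu and S.~Pigola \cite{GP} began a systematic study of \eqref{E} for $k=0$; see the survey \cite{Pi}, and \cite{MMPV} for higher orders. The question to what extent assumptions on the curvature and the injectivity radius are necessary is recorded by J.~Cao, L.-J.~Cheng, and A.~Thalmaier \cite{CCT}. They show that a lower Ricci bound suffices if $k=0$ and $p<2$. By Theorem~\ref{T2} and Example~\ref{X}(a), the situation changes completely when one passes from second to third order with $p>m$.

Lower bounds for the size of good charts are usually derived from curvature hypotheses. See M.T.~Anderson \cite{An}, whose blow-up scheme we use, \cite{AKKLT} for manifolds with boundary, and S.~Honda and R.~Zhang \cite{HZ} for a recent synthetic version.

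Three earlier results point in our direction. G.~De~Philippis and J.~N\'u\~nez-Zimbr\'on \cite{DN} show that conical singularities of limit spaces can obstruct uniform estimates. A.F.M.~ter~Elst, D.W.~Robinson, and A.~Sikora \cite{ERS} derive the structure of a Lie group of polynomial growth from the boundedness of its second order Riesz transforms. For Euclidean domains which are already known to be bounded by graphs, V.G.~Maz'ya and T.O.~Shaposhnikova \cite[Chapter~14]{MS} determine the boundary smoothness required by elliptic estimates. We know of no earlier result which derives bounded geometry from such estimates.

The idea of the proof is as follows. If $\inf\varrho=0$, a blow-up yields a manifold on which $\sn{\nabla^2u}\le S\sn{\Delta u}$. The right side does not see constants, and from this we produce a function $P$ with $\Delta P=1$ whose Hessian is parallel. Its gradient flow is affine and carries generic points to infinity, where a line splits off. Induction on the dimension then shows that the manifold is flat. The corresponding solution of the Dirichlet problem shows that the boundary is a quadric, and all curved quadrics can be excluded.

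Sections~\ref{S2} and~\ref{S3} fix the setting and collect local facts. The blow-up limits are studied in Section~\ref{S4} and classified in Section~\ref{S5}. In Section~\ref{S6} we derive the Schauder estimate from \eqref{E}. The final section completes the proofs of the results stated above.

\section{Notations and Definitions}\label{S2}

We fix one of the two cases in \eqref{V}, and put $\alpha:=1-m/p$ in the second. For $k=0,1,2$ we write $F^k$ for $C^{k+\alpha}$, resp.\ $W^{k+1}_p$. Locally, $F^k$ is an algebra and embeds in $C^{k+\alpha}$.

Limits of smooth manifolds need not be smooth. Therefore we admit \emph{$F$-manifolds}: manifolds with boundary whose coordinate changes belong to $F^2_\loc$ and whose metric belongs to $F^1_\loc$. The Christoffel symbols $\Gamma$ are then in $F^0_\loc$, so parallel transport along Lipschitz curves is defined. A $C^1$ isometry $\psi$ between such metrics is of class $C^2$ in the interior \cite{CH,Ta}, and
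\begin{equation}\label{Chr}
\partial_i\partial_j\psi^a=\Gamma^k_{ij}\,\partial_k\psi^a-(\tilde\Gamma^a_{bc}\circ\psi)\,\partial_i\psi^b\,\partial_j\psi^c .
\end{equation}
Hence it is in $F^2_\loc$ up to the boundary and commutes with parallel transport.

For $z\in\HH^m$ let $\BB(z,r):=\{y\in\HH^m\,;\,|y-z|<r\}$. An \emph{$r$-chart at $x$} is a chart $\kappa$ of class $F^2_\loc$ from a neighborhood of $x$ onto $\BB(\kappa(x),r)$ such that
\begin{equation}\label{chart}
g_m/2\le\kappa_*g\le2g_m,\qquad r\,\|\partial\kappa_*g\|_\infty+r^{1+\alpha}\,\sn{\partial\kappa_*g}\le1 ,
\end{equation}
where the seminorm is the Euclidean one. We define $\varrho(x)$ as the supremum of all such $r$. It scales like a length.

The domain of an $r$-chart at $x$ contains $B(x,r/2)$, and by restriction each point of $B(x,r/4)$ has an $r/2$-chart. Any chart becomes an $r$-chart after a linear change of variables and a restriction, where $r$ depends only on its size and on the ellipticity and $F^1$ bounds of the local metric. In particular, $\varrho$ is bounded away from $0$ on compact sets.

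For a subset $K$ we set
\[
\|u\|_{F^k(K)}:=\sum_{j\le k}\|\nabla^ju\|_{L_q(K)}+\sn{\nabla^ku}_K ,
\]
the seminorm being taken over $K$. A region where $\varrho\ge\varrho_0$ can be covered, with bounded multiplicity, by small charts of uniform size. The coordinate changes are bounded in $F^2$ by \eqref{Chr}. Since $\Gamma$ is bounded in $F^0$, the intrinsic norms are locally equivalent to the norms computed in these charts.

A sequence of complete pointed $F$-manifolds $(N_i,g_i,x_i)$ \emph{converges} to a complete connected one, $(N,g,o)$, if there are $C^2$ diffeomorphisms $\Phi_i$ from an exhausting sequence of open subsets of $N$ onto open subsets of $N_i$ such that $\Phi_i^{-1}(x_i)\to o$ and $\Phi_i^*g_i\to g$ in $C^1_\loc$. Functions and tensors on $N_i$ and $N$ are compared by means of $\Phi_i$, which we suppress. We use the Cheeger--Gromov compactness theorem in the following form (see \cite[Section~11.3]{Pe} and, for boundaries, \cite[Section~3]{AKKLT}).
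\begin{equation}\label{CG}
\parbox{0.84\textwidth}{If $\varrho\ge\varrho_0>0$ on $B(x_i,i)$ for all $i$, then a subsequence converges, and $\inf\varrho>0$ on the limit.}
\end{equation}
The charts of the limit are limits of $r$-charts, and \eqref{chart} is preserved by lower semicontinuity.

\section{Preliminaries}\label{S3}

In this section $N$ is a complete connected $F$-manifold and $o\in N$.

\begin{lemma}\label{L31}
Suppose $\varrho\ge\varrho_0$ on $B(o,R+4)$. The following holds with constants independent of $N$ and $R$.
\begin{enumerate}
\item[\rm(i)] Let $x\in B(o,R+3)$ and $0\le\lambda\le1$. If $(\lambda-\Delta)v=f$ and $\cB v=0$ weakly in $B(x,1)$, then
\[
\|v\|_{F^2(B(x,1/2))}\le c\bigl(\|f\|_{F^0(B(x,1))}+\|v\|_{L_2(B(x,1))}\bigr).
\]
\item[\rm(ii)] If $v\in F^2_\loc$ and $\cB v=0$, then there is a test function $\tilde v$ with $\cB\tilde v=0$ which is supported in $B(o,R+3)$, equals $v$ on $B(o,R+1)$, and satisfies
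\[
\|\tilde v\|_{F^2(N\setminus B(o,R))}\le c\,\|v\|_{F^2(B(o,R+3)\setminus B(o,R))} .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In charts, the leading coefficients of $\Delta$ and the coefficients of $\partial_\nu$ are bounded in $F^1$, and the remaining ones in $F^0$. Hence (i) is the classical local estimate \cite{ADN,GT}.

For (ii) we choose $\chi$, bounded in $F^2$, which equals $1$ on $B(o,R+3/2)$ and vanishes outside $B(o,R+5/2)$. In the Dirichlet case $\tilde v:=\chi v$ will do. In the Neumann case $\partial_\nu(\chi v)=v\,\partial_\nu\chi$ is the trace of an $F^1$ function. In each small boundary chart, the standard right inverse of the trace operator gives an $F^2$ function which vanishes on $\partial N$ and has this normal derivative. Gluing by a partition of unity preserves both properties. We subtract the result from $\chi v$.
\end{proof}

\begin{lemma}\label{L32}
{\rm(i)} If $N_i$ converges to $N$ and the tensor fields $T_i$ converge to $T$ locally uniformly, then $\sn T\le\liminf\sn{T_i}$.

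{\rm(ii)} If $\sn T=0$, then $T$ is parallel.

{\rm(iii)} If $\sn{\nabla^2v_j}$ and the $2$-jets of $v_j$ at $o$ are bounded, then a subsequence of $(v_j)$ converges in $C^2_\loc$.
\end{lemma}
\begin{proof}
In the Sobolev case (i) and (ii) are clear. In the H\"older case, shortest paths between two given points converge uniformly, along a subsequence, to a shortest path in $N$. Their velocities converge weak${}^*$ and the Christoffel symbols converge uniformly. Hence the parallel transports converge, which gives (i).

In a chart, the parallel transport along any shortest path from $x$ to $y$ equals $1-\Gamma(x)(y-x)+o(|y-x|)$. Thus $[T]_\alpha=0$ implies that $T$ is differentiable and $\nabla T=0$.

As for (iii), the functions $|\nabla^2v_j|$ have locally bounded H\"older seminorms. In the Sobolev case this follows from $\bigl|\nabla|T|\bigr|\le|\nabla T|$ and Morrey's inequality. Hence the Hessians are locally bounded, and $(v_j)$ is bounded in $F^2_\loc$. The Arzel\`a--Ascoli theorem applies.
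\end{proof}

We also need the local de~Rham theorem. Since our metrics are not $C^2$, we include a proof.

\begin{lemma}\label{L33}
Let $TN$ be the orthogonal sum of parallel subbundles $E_\lambda$. Then each interior point has a neighborhood which is $C^1$ isometric to a Riemannian product whose factors are integral manifolds of the $E_\lambda$.
\end{lemma}
\begin{proof}
The orthogonal projection $\pi$ onto $E:=E_\lambda$ is parallel, hence of class $C^1$, and $E^\perp$ is involutive. By Frobenius' theorem, $E^\perp$ is locally the kernel of the differential of a $C^1$ submersion $\xi_\lambda$ with connected fibers.

Let $Y$ be a $C^1$ section of $E^\perp$, with flow $\psi_t$. For a tangent vector $w$ the field $Z(t):=T\psi_t\,w$ satisfies $\nabla_tZ=\nabla_ZY\in E^\perp$. Hence $|\pi Z(t)|$ is constant. So is $d\xi_\lambda(Z(t))$, since $\xi_\lambda\circ\psi_t=\xi_\lambda$. Any two points of a fiber are joined by such flows. Thus $g(\pi\,\cdot,\pi\,\cdot)=\xi_\lambda^*g_\lambda$ for a metric $g_\lambda$, and $(\xi_\lambda)_\lambda$ is the desired local isometry.
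\end{proof}

\section{Model Manifolds}\label{S4}

A \emph{model} is a complete connected $F$-manifold with $\inf\varrho>0$ which satisfies, for some $\vartheta,S>0$, the volume condition for all points and radii and the estimate
\begin{equation}\label{hom}
\sn{\nabla^2u}\le S\,\sn{\Delta u}\quad\text{for all test functions }u .
\end{equation}
We also admit models of dimension less than $m$. For these the volume condition refers to their own dimension, whereas $\alpha$ in the H\"older case, resp.\ $p$, is kept fixed.

By $\Delta_\cB$ we denote the self-adjoint Laplacian in $L_2$ associated with the Dirichlet integral and the boundary condition $\cB$.

\begin{lemma}\label{L41}
Let $(N_i,x_i)$ be complete, with $\varrho\ge\varrho_0>0$ on $B(x_i,i)$. Suppose that, for some $\ve_i\to0$ and fixed $\vartheta$ and $S$, the volume condition holds for $r\le1/\ve_i$ and
\begin{equation}\label{almost}
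\sn{\nabla^2u}\le S\sn{\Delta u}+\ve_i\bigl(\|\Delta u\|_q+\|u\|_q\bigr)
\end{equation}
for all test functions on $N_i$. Then each limit $(N,o)$ provided by \eqref{CG} is a model. Moreover, for each test function $u$ on $N$ there are test functions $u_i$ on $N_i$, with the same boundary condition, such that
\begin{equation}\label{transfer}
u_i\to u\ \text{ in }C^2,\qquad \limsup\sn{\nabla^2u_i}\le S\sn{\Delta u} .
\end{equation}
\end{lemma}
\begin{proof}
The volume condition passes to the limit, and \eqref{hom} follows from \eqref{transfer} and Lemma~\ref{L32}(i). Since the metrics need not converge in $F^1$, we cannot take $u_i=u$. Instead, we transfer the right-hand side.

Let $f:=(1-\Delta)u$, and let $v_i:=(1-\Delta_\cB)^{-1}f$ on $N_i$. The norms $\|v_i\|_2$ are bounded. By Lemma~\ref{L31}(i), each subsequence has a further one which converges in $C^2_\loc$ to a solution $v\in L_2(N)$ of $(1-\Delta)v=f$, $\cB v=0$. For $h:=v-u$ and compactly supported Lipschitz functions $\chi$, integration by parts gives $\int\chi^2h^2\le\int|\nabla\chi|^2h^2$. Since $N$ is complete, $h=0$. Thus $v_i\to u$ in $C^2_\loc$.

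Choose $R$ such that $u$ is supported in $B(o,R-2)$. By Lemma~\ref{L31}(i), the $F^2$ norm of $v_i$ on $B(x_i,R+3)\setminus B(x_i,R)$ tends to $0$. Let $u_i:=\tilde v_i$ be given by Lemma~\ref{L31}(ii). On $B(x_i,R+1)$ we have
\[
\Delta_{g_i}u_i-\Delta_gu=v_i-u ,
\]
which tends to $0$ in $C^1$. Outside $B(x_i,R)$ the left side tends to $0$ in $F^0$. Hence $\sn{\Delta_{g_i}u_i}\to\sn{\Delta_gu}$, and \eqref{almost} implies \eqref{transfer}.
\end{proof}

\begin{lemma}\label{L42}
Suppose a model $N$ of dimension $n\ge2$ carries a $C^2$ function $t$ with $\nabla^2t=0$, $|\nabla t|=1$, and $\partial_\nu t=0$. Then $N$ is isometric to $\R\times N'$, where $N':=t^{-1}(0)$ is a model of dimension $n-1$.
\end{lemma}
\begin{proof}
The flow of $\nabla t$ is complete and consists of isometries. This gives the splitting.

In charts $\partial^2t=\Gamma\,\partial t$, so $dt$ is bounded in $F^1$. Replacing a suitable coordinate by $t$ (a tangential one near $\partial N$), we get charts of uniform size in which the metric is bounded in $F^1$. In each of them we find a slice $t=t_0$, as close to the center as we please, whose induced metric has a uniform $F^1$ bound. In the Sobolev case this follows from Fubini's theorem. The flow carries these slices isometrically into $N'$. By \eqref{Chr}, $N'$ is therefore an $F$-manifold with $\inf\varrho>0$.

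The volume condition follows from $B((0,y),r)\subset(-r,r)\times B(y,r)\subset B((0,y),2r)$. Finally, let $v$ be a test function on $N'$. We apply \eqref{hom} to $\chi(t/R)v$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. In the Sobolev case we divide by $R^{1/p}\|\chi\|_p$. Letting $R\to\infty$ gives \eqref{hom} for $v$.
\end{proof}

Let $\cP_\cB$ be the space of all $C^2$ functions $P$ on $N$ with parallel Hessian and $\cB P=0$. Such a function is determined by its $2$-jet at one point, and $\Delta P$ is constant.

\begin{lemma}\label{L43}
Let $N$ be a model. For each $\cB$ there are $P_j\in\cP_\cB$ with $\Delta P_j\to1$ and $\limsup P_j(x)\le0$ for $x\in N$. In particular, $\cP_\cB$ contains a solution of $\Delta P=1$.
\end{lemma}
\begin{proof}
(1) Fix $o\in N$ and put $f:=(1-d(o,\cdot)/R)_+$. Then $f(o)=1$, and $\sn f\to0$ as $R\to\infty$. In the Sobolev case this uses the upper volume bound and $p>m$.

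For $0<\lambda\le1$ let $w:=(\lambda-\Delta_\cB)^{-1}f\ge0$. Since $N$ has infinite volume, $\Delta_\cB$ is injective. By the spectral theorem, $\lambda w\to0$ in $L_2$ as $\lambda\to0$. We sum the estimates of Lemma~\ref{L31}(i) over a cover of bounded multiplicity. Since $q\ge2$, this gives
\[
\|\lambda w\|_{F^2(N)}\le c(R)\lambda+c\|\lambda w\|_2\to0\qquad(\lambda\to0).
\]
For fixed $\lambda$, the same estimates show that the $F^2$ norm of $w$ outside $B(o,R')$ tends to $0$ as $R'\to\infty$.

Note that $-\Delta w=f-\lambda w$. We choose first $R$ large, then $\lambda$ small, and then truncate $-w$ at a large radius by Lemma~\ref{L31}(ii). This gives test functions $u_j$ with $\cB u_j=0$ and
\[
\sn{\Delta u_j}\to0,\qquad\Delta u_j(o)\to1,\qquad u_j\le0\ \text{ on }B(o,j).
\]
By \eqref{hom}, $\sn{\nabla^2u_j}\to0$.

(2) Choose $P_j\in\cP_\cB$ such that the $2$-jet of $v_j:=u_j-P_j$ at $o$ is orthogonal to the $2$-jets of $\cP_\cB$. Let $a_j$ be its norm. We have $\sn{\nabla^2v_j}=\sn{\nabla^2u_j}\to0$.

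Suppose $a_j\ge a>0$ along a subsequence. By Lemma~\ref{L32}, a subsequence of $(v_j/a_j)$ converges in $C^2_\loc$ to an element of $\cP_\cB$. Its jet has norm $1$ and is orthogonal to itself, which is absurd. Hence $a_j\to0$, and the same lemma shows $v_j\to0$ in $C^2_\loc$. The assertion follows.
\end{proof}

\section{Rigidity}\label{S5}

\begin{theorem}\label{T5}
Every model is isometric to a Euclidean space or half-space.
\end{theorem}
\begin{proof}
We use induction on the dimension, which we denote by $m$ in this proof. A one-dimensional model is complete and has infinite length, so it is a line or a half-line. Let $N$ be a model with $m\ge2$. By Lemma~\ref{L43} there is a function $P$ with parallel Hessian, $\Delta P=1$, and $\partial_\nu P=0$. We put $X:=\nabla P$ and $H:=\nabla X$.

(1) We claim:
\begin{equation}\label{star}
\text{If $|X(y_i)|\to\infty$, then a subsequence of $(N,y_i)$ converges to $\R^m$ or $\HH^m$.}
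\end{equation}
Indeed, by \eqref{CG} and Lemma~\ref{L41} a subsequence converges to a model $N_\infty$. The functions $(P-P(y_i))/|X(y_i)|$ have unit gradient at $y_i$, and their Hessians tend to $0$ uniformly. Along a further subsequence they converge to a function $t$ as in Lemma~\ref{L42}. Now \eqref{star} follows from the induction hypothesis.

(2) We show that $N$ is flat. The field $X$ is tangent to $\partial N$ and grows at most linearly. Hence it has a global flow $\varphi_t$. Since $H$ is parallel,
\begin{equation}\label{flow}
T\varphi_t=e^{tH}\Pi_t ,
\end{equation}
where $\Pi_t$ is parallel transport along the flow lines. Thus $\varphi_t^*g=g(e^{2tH}\cdot,\cdot)$. This metric is parallel, so it has the same Levi-Civita connection as $g$. By \eqref{Chr}, $\varphi_t$ commutes with parallel transport. The holonomy $\Pi_\gamma$ of a loop $\gamma$ commutes with $H$. Therefore \eqref{flow} gives $\Pi_{\varphi_t\circ\gamma}=\Pi_t\Pi_\gamma\Pi_t^{-1}$, whence
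\begin{equation}\label{hol}
\|\Pi_{\varphi_t\circ\gamma}-1\|=\|\Pi_\gamma-1\|,\qquad t\in\R .
\end{equation}

Let $E_\lambda$ be the eigenbundles of $H$, and let $U$ be a product neighborhood of an interior point as in Lemma~\ref{L33}. Since $\operatorname{tr}H=1$, there is an eigenvalue $\mu>0$. The $E_\mu$-component of $X$ has non-zero covariant derivative, so it is non-zero at some $x\in U$. By \eqref{flow}, $|X(\varphi_t(x))|\to\infty$ as $t\to\infty$.

Let $\gamma$ be a loop at $x$ in the factor $L_\lambda$ of $U$ through $x$. The length of $\varphi_t\circ\gamma$ is $e^{\lambda t}$ times that of $\gamma$. If $\lambda\ne0$, we can let this length tend to $0$. Since $\inf\varrho>0$, the left side of \eqref{hol} then tends to $0$. If $\lambda=0$, the length stays fixed, and by \eqref{star} the left side of \eqref{hol} tends to $0$ along a sequence $t\to\infty$. In either case $\Pi_\gamma=1$.

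Hence $L_\lambda$ has a parallel orthonormal frame. The dual forms are closed, so their primitives are local Euclidean coordinates. Consequently, $U$ is locally Euclidean.

Continuation of the local isometries yields a developing map $D\colon\tilde N\to\R^m$ on the universal cover of $N$. By \eqref{Chr}, it is an isometric immersion of class $C^2$ up to the boundary.

(3) We record a consequence of the volume condition. Suppose $\tilde N$ is a closed domain in $\R^m$ which contains an affine subspace $A$ invariant under all deck transformations. Then $N=\tilde N$.

Otherwise, a non-trivial deck transformation is a rigid motion without a fixed point in $A$. Hence it translates a line $\ell\subset A$ by some $\tau>0$. Let $o\in N$ be the image of a point of $\ell$. Each point of $B(o,r)$ has a lift in a fixed cylinder of radius $r$ and length $\tau$ about $\ell$. So $V(o,r)\le c\tau r^{m-1}$, which is impossible for large $r$.

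If $\partial N=\emptyset$, then $\tilde N=\R^m$, and we conclude $N=\R^m$. If the second fundamental form $\mathit{II}$ of $\partial N$ vanishes identically, the same argument applies to the double of $N$. Then $N$ is a half-space. It remains to derive a contradiction from $\mathit{II}\not\equiv0$.

(4) Near a point where $\mathit{II}\ne0$, the boundary is a $C^2$ hypersurface $\Sigma\subset\R^m$ no open piece of which is planar. A non-zero polynomial of degree at most $2$ vanishing on $\Sigma$ is therefore irreducible, and any two such polynomials are proportional. Hence $\cP_\cB$ is at most one-dimensional in the Dirichlet case.

By Lemma~\ref{L43}, this space contains a function $\phi\ge0$ with $\Delta\phi=-1$. The strong maximum principle and Hopf's lemma give $\phi>0$ in the interior and $\nabla\phi\ne0$ on $\partial N$. The lifts of $\phi$ and $P$ to $\tilde N$ have the form $Q\circ D$ and $\hat P\circ D$ with quadratic polynomials $Q$ and $\hat P$.

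Thus $D$ is a local isometry, and a local homeomorphism, from $\tilde N$ into the manifold with boundary $\{Q\ge0\}\setminus\{Q=|\nabla Q|=0\}$. Since $\tilde N$ is complete, $D$ is a covering map onto a component $\Omega$ of this manifold, and $\Omega$ is complete. After a rigid motion, either
\[
Q=b+\sum_{i\le n}a_i(y^i)^2\qquad\text{or}\qquad Q=b\,y^{n+1}+\sum_{i\le n}a_i(y^i)^2\ \text{ with }b>0 ,
\]
where $a_i\ne0$ and $\sum a_i=-1/2$.

(5) Consider the first alternative. If $b=0$, then $\Omega$ is a cone without its vertex, hence not complete. So $b\ne0$.

The polynomial $\nabla\hat P\cdot\nabla Q$ has degree at most $2$ and vanishes on $\Sigma$ by the Neumann condition. So it is a multiple of $Q$. It vanishes at $0$, whereas $Q(0)\ne0$. Hence it is zero. Its coefficient of $(y^i)^2$ is $2a_i\,\partial_i^2\hat P$, so $\partial_i^2\hat P=0$ for $i\le n$. Since $\Delta\hat P=1$, there is $j>n$ with $\partial_j^2\hat P\ne0$.

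The line in direction $e_j$ through a point of $\Sigma$ lies in $\partial\Omega$. Along it $|\mathit{II}|$ is a positive constant and $|\nabla\hat P|\to\infty$. Lifting this line, we find $y_i\in\partial N$ with $|X(y_i)|\to\infty$ such that $|\mathit{II}(y_i)|$ is a positive constant. This contradicts \eqref{star}, since the metrics converge in $C^1$.

(6) In the second alternative $\Omega=\{Q\ge0\}$ is simply connected, so $\tilde N=\Omega$. The deck transformations preserve $Q$. Hence they preserve the subspace $y^1=\dots=y^{n+1}=0$, which consists of the zeros of $Q$ at which $|\nabla Q|$ is minimal. By step (3), $N=\Omega$.

The conditions defining a model are scale invariant. Substituting $Ly+(L^2/b)e_{n+1}$ for $y$, we see that the domains
\[
\Omega_L:=\Bigl\{1+(b/L)\,y^{n+1}+\sum_{i\le n}a_i(y^i)^2\ge0\Bigr\}
\]
are models with the same constants $\vartheta$ and $S$. As $L\to\infty$ they converge, smoothly on bounded sets, to the star-shaped domain $\Omega_\infty:=\{1+\sum a_i(y^i)^2\ge0\}$.

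The defining function of $\Omega_\infty$ has bounded Hessian, and its gradient is bounded away from $0$ on the boundary. So $\inf\varrho>0$ on $\Omega_\infty$, and Lemma~\ref{L41} applies to $(\Omega_{L_i},0)$ if $L_i\to\infty$ fast enough. Thus $\Omega_\infty$ is a model.

Lemma~\ref{L42}, with $t=y^{n+1}$, shows that its cross-section $\Omega'\subset\R^{m-1}$ is a model. Its boundary is not empty, because some $a_i$ is negative. By the induction hypothesis $\Omega'$ is a half-space. But $\Omega'=-\Omega'$. This contradiction completes the proof.
\end{proof}

\section{From Sobolev to Schauder Estimates}\label{S6}

Throughout this section, $(M,g)$ is smooth and complete and satisfies condition (ii) of Theorem~\ref{T1} for some $p\in(1,\infty)$.

By H\"older's inequality and the volume bound, the term $\|u\|_1$ in the Sobolev inequality can be absorbed if the support of $u$ is small. Hence there is $r_0\in(0,1]$ such that each of the metrics $g/r^2$, $0<r\le r_0$, satisfies
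\begin{equation}\label{Sob}
V(x,s)\le cs^m\quad(s\le10),\qquad\|u\|_{m/(m-1)}\le c\|\nabla u\|_1
\end{equation}
for Lipschitz functions $u$ supported in a ball of radius $10$. We work with any of these metrics. All constants are independent of $r$, so we may magnify the metric whenever convenient.

We need some standard consequences of Sobolev inequalities \cite[Chapters~3 and~4]{SC}. First, $V(x,s)\ge s^m/c$ for $s\le1$. Second, using $\bigl|\nabla|T|\bigr|\le|\nabla T|$,
\begin{equation}\label{ten}
\|T\|_p\le c\|\nabla T\|_p,\qquad\|T\|_\infty\le c\|\nabla^{m+1}T\|_p
\end{equation}
for smooth tensor fields supported in a ball of radius $10$. By scaling and the first of these inequalities, \eqref{E} holds uniformly in $r$ for functions supported in such a ball. Third, let $\Delta_\nu$ be the Neumann Laplacian. The global Sobolev inequality persists under magnification and gives $\|e^{t\Delta_\nu}\|_{L_2\to L_\infty}\le ct^{-m/4}$ for $t\le1$. Thus $(1-\Delta_\nu)^{-m}$ is bounded from $L_2$ to $L_\infty$.

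\begin{lemma}\label{L61}
For $x\in M$ and $0<s\le1$ there is $\chi\in\cD$, supported in $B(x,s)$, with $\chi=1$ on $B(x,s/4)$, $\partial_\nu\chi=0$, and $\|\nabla^k\chi\|_\infty\le c(k,s)$ for $k\ge0$.
\end{lemma}
\begin{proof}
After magnification it suffices to construct $\chi$ supported in $B(x,5)$ and equal to $1$ on $B(x,2)$. We use the finite propagation speed of the wave equation, as in \cite{CGT}; see also \cite{Si}.

Let $\psi$ be an even Schwartz function with $\psi(0)=1$ whose Fourier transform is supported in $[-1,1]$. Put $\chi:=\psi(\sqrt{-\Delta_\nu})\mathbf 1_{B(x,3)}$. For $|t|\le1$, the function $\cos(t\sqrt{-\Delta_\nu})\mathbf 1_{B(x,3)}$ equals $1$ on $B(x,2)$ and is supported in the closure of $B(x,4)$. So the same holds for $\chi$.

Moreover, $\chi$ lies in the domain of every power of $\Delta_\nu$, with $\|\Delta^j\chi\|_2\le c(j)$. Thus $\chi$ is smooth, $\partial_\nu\Delta^j\chi=0$, and $\|\Delta^j\chi\|_\infty\le c(j)$. Repeated application of \eqref{E} gives $\|\chi\|_{2j,p}\le c(j)$. Now use \eqref{ten}.
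\end{proof}

\begin{lemma}\label{L62}
Suppose $0<s\le1$, and $v$ is smooth on $B(x,s)$ with $\cB v=0$ and $\Delta v=a\in\R$. Then
\[
s^k|\nabla^kv(x)|\le c(k)\bigl(\sup|v|+s^2|a|\bigr),\qquad k\ge0 .
\]
\end{lemma}
\begin{proof}
We can assume $s=1$ and $\sup|v|+|a|=1$. Let $\chi_j$ be given by Lemma~\ref{L61} for the radius $4^{-j}$. Multiplication by $\chi_j$ preserves the boundary condition.

We first bound $A:=\|\chi_0\nabla v\|_p$. For $p\le2$ this is done by Caccioppoli's and H\"older's inequalities. For $p>2$ put $A':=\|\chi_0^2\nabla^2v\|_p$. Since $v\,\partial_\nu v=0$,
\[
A^p=-\int v\operatorname{div}\bigl(|\chi_0|^p|\nabla v|^{p-2}\nabla v\bigr)\le c\,(A^{p-1}+A^{p-2}A') .
\]
From \eqref{E}, applied to $\chi_0^2v$, we get $A'\le c(A+1)$. Hence $A\le c$.

Since $\chi_j=1$ near the support of $\chi_{j+1}$, \eqref{E} also gives
\[
\|\chi_{j+1}v\|_{j+2,p}\le c(j)\bigl(1+\|\chi_jv\|_{j+1,p}\bigr).
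\]
The assertion follows by induction and \eqref{ten}.
\end{proof}

The next proof adapts the well-known dyadic approach to Schauder estimates, in the form given by X.-J.~Wang \cite{Wa}.

\begin{proposition}\label{P63}
Estimate \eqref{A} holds in the H\"older case for each $\alpha\in(0,1)$.
\end{proposition}
\begin{proof}
(1) Let $u$ be a test function and $f:=\Delta u$, normalized by $[f]_\alpha+\|f\|_\infty+\|u\|_\infty=1$. Fix $x\in M$ and put $s_k:=2^{-k}$ and $B_k:=B(x,s_k)$.

Let $\mathcal H_k$ be the closure in $W^1_2$ of the Lipschitz functions with compact support in $B_k$. In the Dirichlet case they are required to vanish on $\partial M$. Let $w_k\in\mathcal H_k$ be the variational solution of $\Delta w_k=f-f(x)$. By \eqref{Sob} and Stampacchia's truncation argument,
\begin{equation}\label{wk}
\|w_k\|_\infty\le c\,V(x,s_k)^{2/m}\sup_{B_k}|f-f(x)|\le c\,s_k^{2+\alpha} .
\end{equation}
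The function $v_k=v_k^x:=u-w_k$ satisfies $\Delta v_k=f(x)$ and $\cB v_k=0$ in $B_k$, so it is smooth there. Lemma~\ref{L62} gives $|\nabla^jv_0|\le c$ on $B_1$, and
\begin{equation}\label{diff}
|\nabla^j(v_k-v_{k+1})|\le c\,s_k^{2+\alpha-j}\quad\text{on }B_{k+2},\qquad j\le3 .
\end{equation}
By summation,
\begin{equation}\label{third}
|\nabla v_k|+|\nabla^2v_k|\le c,\qquad|\nabla^3v_k|\le c\,s_k^{\alpha-1}\qquad\text{on }B_{k+1} .
\end{equation}

(2) In a fixed chart at $x$, \eqref{wk} and \eqref{third} show that the second order Taylor polynomials of $u$ and $v_k$ at $x$ differ by $O(s_k^{2+\alpha})$ on a ball or half-ball of radius comparable to $s_k$. Hence $\nabla^2v_k(x)\to\nabla^2u(x)$. No uniformity is needed for this conclusion. From \eqref{diff} we now get the uniform bounds
\begin{equation}\label{hess}
|\nabla^2u(x)-\nabla^2v_k^x(x)|\le c\,s_k^\alpha,\qquad|\nabla^2u(x)|\le c .
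\end{equation}

(3) Suppose $s_{k+3}<d(x,y)\le s_{k+2}$, and let $\gamma$ be a shortest path from $x$ to $y$. By \eqref{third},
\[
|\nabla^2v^x_k(y)-\Pi_\gamma\nabla^2v^x_k(x)|\le c\,s_k^\alpha .
\]
On $B(y,s_{k+1})$ the function $v_k^x-v_k^y$ is bounded by $c\,s_k^{2+\alpha}$ and has the constant Laplacian $f(x)-f(y)$. Lemma~\ref{L62} gives $|\nabla^2(v_k^x-v_k^y)(y)|\le c\,s_k^\alpha$. Together with \eqref{hess} at $x$ and at $y$, this implies
\[
|\nabla^2u(y)-\Pi_\gamma\nabla^2u(x)|\le c\,d(x,y)^\alpha .
\]
For $d(x,y)>1/4$ this follows from the second bound in \eqref{hess}. Returning to the original metric changes only the constant.
\end{proof}

\section{Uniform Regularity}\label{S7}

\begin{proof}[Proof of Theorem~\ref{T2}]
(1) Suppose $\inf\varrho>0$. A cover by charts of uniform size and bounded multiplicity gives both volume bounds. Summation of the estimates of Lemma~\ref{L31}(i) gives \eqref{A}.

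(2) Conversely, assume the volume condition and \eqref{A}, and suppose $\inf\varrho=0$. Then there are points $x_i$ such that
\[
r_i:=\varrho(x_i)\to0,\qquad\varrho\ge r_i/2\ \text{ on }B(x_i,ir_i) .
\]
To find $x_i$, start from a point where $\varrho<1/i$. As long as the second condition fails, move to a point which violates it. This process stops, since otherwise we obtain a convergent sequence along which $\varrho\to0$.

The pointed manifolds $(M,g/r_i^2,x_i)$ satisfy the hypotheses of Lemma~\ref{L41}, and now $\varrho(x_i)=1$. By Theorem~\ref{T5}, a subsequence converges to $(\R^m,z)$ or $(\HH^m,z)$. In the first case we can assume $z^1>10$.

(3) Let $\chi\in C_c^\infty(\R^m)$ be radial and equal to $1$ on the unit ball. For $R>|z|+10$ put $u^a(y):=y^a\chi(y/R)$. On $\partial\HH^m$, the function $u^1$ satisfies the Dirichlet condition and $u^2,\dots,u^m$ satisfy the Neumann condition. Furthermore, $\sn{\Delta u^a}\le cR^{-1-\alpha}$.

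Let $u_i^a$ be given by Lemma~\ref{L41}. Then $\kappa_i:=(u_i^1,\dots,u_i^m)$ converges to the identity in $C^2(\BB(z,10))$, and $u^1_i$ vanishes on $\partial M$. For large $i$, a restriction of $\kappa_i$ is therefore a chart onto $\BB(\kappa_i(x_i),2)$. In this chart the metric converges to $g_m$ in $C^1$, and
\begin{equation}\label{Gamma}
\Gamma^a_{bc}=-(\nabla^2u^a_i)_{bc},\qquad\partial_cg_{ab}=g_{db}\Gamma^d_{ca}+g_{ad}\Gamma^d_{cb} .
\end{equation}
In particular, $\Gamma\to0$ uniformly. From \eqref{Gamma} and \eqref{transfer} we obtain
\[
\limsup_{i\to\infty}\ \sn{\partial g}\le cSR^{-1-\alpha}\quad\text{on }\BB(\kappa_i(x_i),2) .
\]
If $R$ is fixed large enough, $\kappa_i$ is thus a $2$-chart at $x_i$ for large $i$. This contradicts $\varrho(x_i)=1$.

(4) Suppose the lower bound were not uniform. Then the disjoint union of a sequence of counterexamples would contradict what has just been proved.
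\end{proof}

\begin{proof}[Proof of Corollary~\ref{C} and Theorem~\ref{T3}]
In the corollary the diameters are bounded by the volume conditions. By Theorem~\ref{T2} and \eqref{CG}, every sequence has a convergent subsequence. Its limit is compact, so the maps $\Phi_i$ are global diffeomorphisms for large $i$. Both claims follow.

The manifold in Theorem~\ref{T3} is a model by Theorem~\ref{T2}. Hence Theorem~\ref{T5} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
(1) That (i) implies (ii) follows by summation of the classical local estimates over a uniformly regular atlas; cf.\ \cite{Am13,AGN}.

(2) Assume (ii). By Section~\ref{S6}, the lower volume bound and the H\"older case of \eqref{A} hold. Thus $\inf\varrho>0$ by Theorem~\ref{T2}.

Let $\ve>0$. After a fixed magnification of $g$ and a linear change of coordinates, each $x\in M$ is the center of a chart onto some $\BB(z,4)$ in which the metric is $\ve$-close to $g_m$ in $C^{1+\alpha}$. Let $u^a$ be the variational solution of $\Delta_gu^a=0$ which equals $y^a$ on the spherical part of the boundary. On the flat part we impose the Dirichlet condition for $a=1$ and the Neumann condition for $a\ge2$.

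Since $y^a$ solves this problem for $g_m$, the energy estimate gives $\|u^a-y^a\|_{1,2}\le c\ve$. By the local Schauder estimate, $u^a$ is bounded in $C^{2+\alpha}(\BB(z,3))$. So, by interpolation, $(u^1,\dots,u^m)$ is $C^1$-close to the identity if $\ve$ is small. Hence it is a chart of uniform size. It is smooth, because $(M,g)$ is.

Lemma~\ref{L62} bounds all covariant derivatives of $u^a$ on a ball of uniform radius about $x$. In the new chart \eqref{Gamma} holds. Moreover, the partial derivatives of the components of $\nabla^ku^a$ are polynomials in $\Gamma$, $\nabla^ku^a$, and $\nabla^{k+1}u^a$. By induction, all partial derivatives of $\Gamma$ and $g$ are bounded, uniformly in $x$.

At the points of a sufficiently fine maximal separated subset of $\partial M$, we restrict these charts to half-cubes of a fixed size. The concentric half-cubes of half that size cover a $\delta$-neighborhood of $\partial M$ for some $\delta>0$. On the rest of $M$ we proceed in the same way, with cubes of diameter less than $\delta$. The resulting atlas has finite multiplicity by the volume bounds. Its coordinate changes have bounded derivatives of all orders by \eqref{Chr}. After normalization of the cubes we obtain (i).

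(3) Assume \eqref{P}. Taking $u(t,x)=\psi(t)v(x)$ with a fixed $\psi\ne0$, we get $\|v\|_{k+2,p}\le c(k)(\|\Delta v\|_{k,p}+\|v\|_{k,p})$. Induction on $k$ gives \eqref{E}.

Conversely, assume \eqref{E} and put $f:=(\partial_t-\Delta)u$. Since $\Delta_\cB$ generates a symmetric sub-Markovian semigroup, it has maximal regularity in $L_p$ \cite{La}. Thus $u$ and $\partial_tu$ are bounded in $L_p(J,L_p)$ in terms of $f$. Now \eqref{P} follows by induction: apply the case $k-1$ to $\partial_tu$ if $k\ge1$, and then apply \eqref{E} to $\Delta u=\partial_tu-f$.

(4) Let $p>m$ and assume both volume bounds. By density, \eqref{E} with $k=1$ implies the Sobolev case of \eqref{A}. Hence $\inf\varrho>0$. The Sobolev inequality then follows from the Euclidean one by a partition of unity.
\end{proof}

\begin{proof}[Proof of Examples~\ref{X}]
In each case $(N,h)$ contains a loop with non-trivial holonomy. Hence $M$ contains arbitrarily short loops with the same holonomy, and so $\inf\varrho=0$.

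(a) Put $\langle y\rangle:=(1+|y|^2)^{1/2}$. The map $y\mapsto\langle y\rangle^{-1/2}y$ is bi-Lipschitz from $(N,h)$ onto the Euclidean plane. This gives the volume bounds and the Sobolev inequality. With Euclidean derivatives and the Euclidean Laplacian $\Delta_0$,
\[
\|\Delta u\|_p^p=\int|\Delta_0u|^p\langle y\rangle^{p-1}dy,\qquad
\|\nabla^2u\|_p^p\le c\int\bigl(|\partial^2u|^p\langle y\rangle^{p-1}+|\partial u|^p\langle y\rangle^{-1}\bigr)dy .
\]
Since $\operatorname{div}(y/\langle y\rangle)\ge\langle y\rangle^{-1}$, integration by parts and H\"older's inequality give
\[
\int|\partial u|^p\langle y\rangle^{-1}dy\le p^p\int|\partial^2u|^p\langle y\rangle^{p-1}dy .
\]
The weight $\langle y\rangle^{p-1}$ belongs to $A_p(\R^2)$. So the weighted Calder\'on--Zygmund inequality \cite[Chapter~V]{St} implies the scale invariant estimate $\|\nabla^2u\|_p\le c\|\Delta u\|_p$. Finally, $\|\nabla u\|_p\le c(\|u\|_p+\|\nabla^2u\|_p)$ on every complete manifold without boundary. This follows by integrating the one-dimensional inequality along the geodesic flow.

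(b), (c) On the sphere, elliptic theory gives $[\nabla^2u]_\alpha\le c[\Delta u]_\alpha$ and $\|\nabla^lu\|_p\le c\|\nabla^k\Delta u\|_p$ for $1\le l\le k+2$. On hyperbolic space $\|T\|_p\le c\|\nabla T\|_p$ for compactly supported tensor fields, and $\Delta$ is invertible in $L_p$. So the latter estimates hold there as well, as does $\|u\|_{m/(m-1)}\le c\|\nabla u\|_1$. All these inequalities persist when $h$ is replaced by $h/j^2$. The volume bounds follow by comparison with $\R^m$.
\end{proof}

\end{document}
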